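\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\a{{\mathfrak{a}}} \def\b{{\mathfrak{b}}} \def\m{{\mathfrak{m}}}
\def\p{{\mathfrak{p}}} \def\q{{\mathfrak{q}}} \def\z{{\mathfrak{z}}}
\def\J{{\mathcal{J}}} \def\O{{\mathcal{O}}} \def\HH{{\mathbb{H}}}
\def\Z{{\mathbb{Z}}} \def\Q{{\mathbb{Q}}} \def\C{{\mathbb{C}}} \def\PP{{\mathbb{P}}}
\DeclareMathOperator{\Ann}{Ann} \DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth} \DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set up}

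\title[Formulas without the Jacobian ideal]{Subadditivity and symbolic powers on singular varieties without the Jacobian ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13D22, 14B05, 14F18}

\begin{document}

\begin{abstract}
Let $X$ be an arbitrarily singular subvariety of codimension $c$ in a smooth variety. We prove versions of the subadditivity formula and of the Ein--Lazarsfeld--Smith theorem, with constants independent of the singularities, for subschemes whose depth along the singular locus of $X$ exceeds $c$. For the ideal $I$ of such a subscheme, of big height $h$, we show that $I^{((h+c)n)}$ is integral over $I^n$, and is contained in $I^n$ if $X$ is log terminal. The bound on the depth is optimal for every $c$, and depth cannot be replaced by dimension. The proofs rest on a Hartogs theorem for big Cohen--Macaulay modules.
\end{abstract}

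\maketitle

\section*{Introduction}
Let $X=\Spec R$ be a normal $\Q$-Gorenstein variety in characteristic zero and let $\a\subseteq R$ be a nonzero ideal. If $f\colon Y\to X$ is a log resolution with $\a\O_Y=\O_Y(-F)$, the multiplier ideal with exponent $s>0$ is
$$\J(\a^s)=f_*\O_Y(\lceil K_{Y/X}-sF\rceil).$$
For smooth $X$, Demailly, Ein and Lazarsfeld \cite{DEL} showed that $\J(\a^s\b^t)\subseteq\J(\a^s)\J(\b^t)$. Ein, Lazarsfeld and Smith \cite{ELS} deduced that $I^{(hn)}\subseteq I^n$ whenever $h$ bounds the heights of the associated primes of $I$. This containment is now known in all regular rings \cite{HH3}, \cite{MS}, \cite{Mu}.

Both statements fail on singular varieties. Takagi \cite{Ta}, sharpening work of Hochster and Huneke \cite{HH3}, repaired them with the Jacobian ideal $J$:
$$J\cdot\J(\a^s\b^t)\subseteq\J(\a^s)\J(\b^t),\qquad J^n\cdot I^{(hn)}\subseteq I^n .$$
See \cite{Ei} and \cite{Sm} for refinements. The factor $J^n$ is as large in degree as $I^n$ itself, so the second formula does not bound $I^{(hn)}$ even up to integral closure.

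This factor has been removed in two ways. One can keep the constant $h$ under special hypotheses, namely for ideals of finite projective dimension \cite{HH3} (see also \cite{GMS}) and in diagonally F-regular rings \cite{CS}. Alternatively, one can replace $h$ by a constant depending on the ideal \cite{Sw} or on the singularity. The latter has been done for isolated singularities \cite{HKV} and for strongly F-regular and log terminal ones \cite{Po}, \cite{LP}. Some dependence on the singularity is unavoidable: on $xy=z^k$, the prime $P=(x,z)$ has $x\in P^{(k)}\setminus\overline{P^2}$.

In this paper we show that the dependence disappears once the subscheme is deep enough along the singular locus. Suppose that $X$ has codimension $c$ in a smooth variety, and consider the following condition on an ideal $I\subseteq R$:
\begin{equation}\tag{D}
\depth\,(R/I)_\p>c\quad\text{for every prime $\p\supseteq I$ such that $R_\p$ is not regular.}
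\end{equation}
All our statements are local, so $c$ may be taken to be the embedding codimension. Condition (D) holds for every Cohen--Macaulay subscheme $Z$ that meets the singular locus of $X$ in codimension greater than $c$ in $Z$. On a hypersurface, it holds for every normal subvariety $Z$ that meets the singular locus in codimension at least two in $Z$. It restricts neither the type of the singularities of $X$ nor the projective dimension of $I$.

\begin{thm}\label{mainsub}
Let $X=\Spec R$ be a normal $\Q$-Gorenstein closed subvariety of codimension $c$ in a smooth affine variety over an algebraically closed field of characteristic zero, and let $I\subseteq R$ satisfy \textup{(D)}. Let $\a,\b$ be nonzero ideals and let $s,t>0$. If $\J(\a^s)\subseteq I^{(c+1)}$, then
$$\J(\a^s\b^t)\subseteq I\cdot\J(\b^t).$$
In particular, if $\J(\a^s)$ itself satisfies \textup{(D)}, then $\J(\a^{(c+1)s}\b^t)\subseteq\J(\a^s)\J(\b^t)$.
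\end{thm}

The case $c=0$ is the theorem of \cite{DEL}. Our main result is the corresponding bound for symbolic powers.

\begin{thm}\label{mainsymb}
Let $X=\Spec R$ be any closed subvariety of codimension $c$ in a smooth affine variety over an algebraically closed field, and let $J$ be its Jacobian ideal. Let $I\subseteq R$ be a nonzero ideal satisfying \textup{(D)}, and let $h$ be the maximum of the analytic spreads of $IR_P$ over the associated primes $P$ of $I$. Then, for all $n\ge1$,
$$I^{((h+c)n)}\subseteq\overline{I^n}\qquad\text{and}\qquad J\cdot I^{((h+c)n)}\subseteq I^n .$$
If $X$ is log terminal in characteristic zero, or $R$ is a splinter in positive characteristic, then
$$I^{((h+c)n)}\subseteq I^n .$$
\end{thm}

When $I$ is prime, $h+c$ is the codimension of $V(I)$ in the smooth ambient variety. Thus the Ein--Lazarsfeld--Smith constant of the ambient variety remains valid on $X$, even though orders of vanishing are measured on $X$. We also prove a version in mixed characteristic (Theorem \ref{mixed}). For cones, we obtain a Skoda--Waldschmidt type bound on a smooth projective variety that involves neither its degree nor its canonical class (Corollary \ref{proj}).

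Theorem \ref{mainsymb} does not apply to all ideals, and no theorem with a constant depending only on $h$ and $c$ can. For every $c\ge1$, no such constant exists if the depth is allowed to equal $c$, even for regular subvarieties of isolated complete intersection singularities (Example \ref{depthc}). None exists if depth is replaced by dimension (Example \ref{dimension}). The range in (D) is analogous to that in Zak's theorem on tangencies \cite{Za} and in Pukhlikov's multiplicity bound on smooth complete intersections (see \cite[Proposition 2.1]{Su}).

In \cite{HH3} and \cite{Ta}, the Jacobian ideal compensates for the failure of flatness of Frobenius. We use instead that a big Cohen--Macaulay algebra of $R$ has flat dimension at most $c$ over the ambient regular ring. The obstruction to extending an ideal membership across the singular locus then has $c$ layers, and each additional order of vanishing along $V(I)$ removes one of them (Theorem \ref{hartogs}).

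\section{Preliminaries on big Cohen--Macaulay algebras and test ideals}
Throughout the paper, $S$ is an excellent regular domain, $\q\subset S$ is a prime of height $c$, and $R=S/\q$. We write $\Sigma\subset\Spec R$ for the singular locus, which is closed. If $I\subsetneq R$ is an ideal and $W$ is the set of nonzerodivisors on $R/I$, then $I^{(k)}=I^kR_W\cap R$. A bar denotes integral closure. A sequence is \emph{weakly regular} on a module if each of its elements is a nonzerodivisor modulo the preceding ones.

For a closed set $T=V(\mathfrak t)\subseteq\Spec R$, put
$$\z_T(I)=\prod_{i=0}^{c}\Ann_R H^i_T(R/I).$$
By the usual descriptions of depth, the following conditions are equivalent:
\begin{itemize}
\item $\z_T(I)=R$;
\item $\depth\,(R/I)_\p>c$ for all $\p\in T\cap V(I)$;
\item $\mathfrak t$ contains a weakly $R/I$-regular sequence of length $c+1$.
\end{itemize}
In particular, (D) says that $\z_\Sigma(I)=R$.

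\begin{defn}
An $R$-module $B$, not necessarily finitely generated, is \emph{Cohen--Macaulay} if, for each prime $\p$ of $R$, the ideal $\p R_\p$ contains a weakly $B_\p$-regular sequence of length $\dim R_\p$.
\end{defn}

This property passes to localizations. If $R$ is local, every balanced big Cohen--Macaulay module has it, because a prime of height $d$ contains $d$ members of a system of parameters.

Let $R^+$ be the integral closure of $R$ in an algebraic closure of its fraction field. Recall that $R$ is a \emph{splinter} if it is a direct summand of each of its module-finite extensions. In that case $\b R^+\cap R=\b$ for every ideal $\b$. Strongly F-regular rings are splinters.

\begin{thm}\label{bcm}
If $R$ has characteristic $p>0$, let $B=R^+$. If $R$ is complete local of mixed characteristic $(0,p)$, let $B$ be the $p$-adic completion of $R^+$.
\begin{enumerate}
\item \textup{(\cite{HH1}, \cite{Bh}, \cite[Corollary 2.10]{BMP})} $B$ is Cohen--Macaulay.
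\item \textup{(\cite[Theorem 7.1]{HH2}, \cite[Corollary 5.1]{RS})} Let $\b\subseteq R$ be generated by $h$ elements and let $k\ge0$. If $x\in R^+$ is integral over $\b^{h+k}R^+$, then $x\in\b^{k+1}B$.
\end{enumerate}
\end{thm}

For (2), one applies the cited Brian\c con--Skoda theorems to a module-finite extension of $R$ that contains $x$ and over which an equation of integral dependence is defined.

\begin{lem}\label{flat}
Let $B$ be a Cohen--Macaulay $R$-module. Then $B$ has flat dimension at most $c$ over $S$, and $B_\p$ is flat over $R_\p$ for every $\p\notin\Sigma$.
\end{lem}

\begin{proof}
Let $P\supseteq\q$ be a prime of $S$ of height $d$, with residue field $k(P)$. Then $\dim R_P=d-c$, so $\Ext^i_{S_P}(k(P),B_P)=0$ for $i<d-c$. By self-duality of the Koszul complex, $\Tor_j^S(k(P),B)=0$ for $j>c$. This also holds when $P\not\supseteq\q$, since then $B_P=0$.

Suppose that the flat dimension exceeds $c$. Choose a prime $P$ maximal among those with $\Tor^S_j(S/P,B)\ne0$ for some $j>c$, and fix such a $j$. For $a\notin P$, a prime filtration gives $\Tor^S_{j+1}(S/(P,a),B)=0$, so $a$ acts injectively on $\Tor^S_j(S/P,B)$. This module therefore embeds in its localization $\Tor^S_j(k(P),B)=0$, a contradiction.

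The second assertion is the first one applied to the regular ring $R_\p$, with $c=0$.
\end{proof}

When $R$ is F-finite of characteristic $p$, we write $\tau(\a^s)$ for the big test ideal, denoted $\widetilde\tau(\a^s)$ in \cite{HT} and \cite{Ta}. Its formation commutes with localization \cite[Proposition 3.1]{HT}. The letter $q$ always denotes a power of $p$.

\begin{prop}\label{test}
Let $R$ be F-finite of characteristic $p$, let $\a,\b$ be nonzero ideals, and let $s,t>0$.
\begin{enumerate}
\item \textup{(\cite[proof of Theorem 2.4]{Ta})} If $R$ is regular, then $\a^{\lceil sq\rceil}\subseteq\tau(\a^s)^{[q]}$ for all $q$.
\item \textup{(\cite[Remark 2.3]{Ta})} If $I$ is an ideal and there is $d\ne0$ with $d\,\a^{\lceil sq\rceil}\subseteq I^{[q]}$ for all $q$, then $\tau(\a^s\b^t)\subseteq I\,\tau(\b^t)$.
\item There is $d\neq0$ such that $d\,(IR^+\cap R)\subseteq I$ for all ideals $I$. If $R$ is of finite type over a perfect field, every nonzero element of the Jacobian ideal has this property.
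\end{enumerate}
\end{prop}

In (3), the ideal $IR^+\cap R$ lies in the tight closure of $I$, so any test element will do. The nonzero elements of the Jacobian ideal are test elements by \cite[Theorem 3.4]{HH3}.

\begin{setup}\label{reduction}
Suppose that $S$ is of finite type over an algebraically closed field $K$ of characteristic zero. We spread out $S$, $R$ and finitely many ideals, elements and equations over a finitely generated $\Z$-subalgebra $A\subset K$. A subscript $\kappa$ denotes the fiber over a general closed point of $\Spec A$.

Then $S_\kappa$ is a smooth domain, $R_\kappa$ is a domain of codimension $c$ in it, and $J_\kappa$ is the Jacobian ideal of $R_\kappa$. By generic freeness, a given inclusion of ideals holds in $R$ if and only if it holds in the general $R_\kappa$, and a given weakly $R/I$-regular sequence stays weakly regular. Since the Jacobian ideal defines the singular locus, (D) passes from $I$ to $I_\kappa$.

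If $R$ is normal and $\Q$-Gorenstein and $s,t$ are fixed rational numbers, then $\J(\a^s\b^t)_\kappa=\tau(\a_\kappa^s\b_\kappa^t)$ by \cite[Theorem 6.8]{HY}. In particular, $R_\kappa$ is strongly F-regular when $R$ is log terminal.
\end{setup}

\section{Hartogs theorem for big Cohen--Macaulay modules}
This section shows that membership in $IB$ extends across the singular locus. We need two lemmas. The first combines a depth estimate with the argument of Kelly's ghost lemma \cite{Ke}. Complexes are indexed homologically, and $C_{\ge j}$ is the truncation of $C$ that retains the homology in degrees at least $j$.

\begin{lem}\label{ghost}
Let $B$ be a Cohen--Macaulay $R$-module, $I\subseteq R$ an ideal, and $T\subseteq\Spec R$ a closed set. Let
$$C(0)\to C(1)\to\dots\to C(c+1)=B\otimes^{\mathbf L}_SR/I$$
be morphisms in the derived category of $S$, between bounded complexes with no homology in negative degrees. Assume that, for $0\le j\le c$, the map $H_j(C(j))\to H_j(C(j+1))$ vanishes at every prime of $S$ outside $T$. Then $\z_T(I)$ annihilates the image of
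$$H_0(C(0))\to H_0(C(c+1))=B/IB.$$
\end{lem}

\begin{proof}
Put $U=\Spec S\setminus T$. Take $\xi\in H_0(C(0))$, and let $\eta_j$ be its image in the hypercohomology group $\HH^0(U,C(j))$. We claim that $\eta_j$ lifts to $\HH^0(U,C(j)_{\ge j})$ for $0\le j\le c+1$.

This is clear for $j=0$. Given a lift of $\eta_j$ with $j\le c$, map it to $\HH^0(U,C(j+1)_{\ge j})$ and consider the triangle
$$C(j+1)_{\ge j+1}\to C(j+1)_{\ge j}\to H_j(C(j+1))[j].$$
The composite $C(j)_{\ge j}\to H_j(C(j+1))[j]$ factors through the map $H_j(C(j))[j]\to H_j(C(j+1))[j]$, which is zero on $U$. Hence $\eta_{j+1}$ lifts to $\HH^0(U,C(j+1)_{\ge j+1})$, and the claim follows.

By Lemma \ref{flat}, $B$ has a flat resolution $0\to F_c\to\dots\to F_0$ over $S$. Thus $C:=C(c+1)$ is represented by $F_\bullet\otimes_SR/I$. In particular $C_{\ge c+1}=0$, so $\eta_{c+1}=0$. The exact sequence
$$\HH^0_T(C)\to H_0(C)\to\HH^0(U,C)$$
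now shows that the image of $\xi$ in $H_0(C)$ comes from $\HH^0_T(C)$.

Filtering $C$ by its terms gives a filtration of $\HH^0_T(C)$ whose factors are subquotients of
$$H^j_T(F_j\otimes_SR/I)=F_j\otimes_SH^j_T(R/I),\qquad 0\le j\le c.$$
Hence $\HH^0_T(C)$ is annihilated by $\z_T(I)$.
\end{proof}

The second lemma supplies maps that vanish on homology. Fix an ideal $I\subseteq R$ and an element $w\in R$. Let $\widetilde I\subseteq S$ be the preimage of $I$, let $\widetilde w\in S$ be a lift of $w$, and put
$$I_k=(I^k:_Rw^\infty),\qquad \widetilde I_k=(\widetilde I^{\,k}:_S\widetilde w^{\,\infty}).$$
We set $I_k=R$ for $k\le0$.

\begin{lem}\label{tor}
Assume that $S$ contains a field. Let $\p\in\Spec R\setminus\Sigma$ and $k\ge1$. Then $\widetilde I_kR_\p=I_kR_\p$, and the natural map
$$\Tor^S_j(R,S/\widetilde I_{k+1})_\p\to\Tor^S_j(R,S/\widetilde I_k)_\p$$
is zero for every $j\ge1$.
\end{lem}

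\begin{proof}
Saturation and Tor commute with flat base change, so we may localize and complete at $\p$. Both $S$ and $R$ are then complete regular local rings containing a field. By Cohen's structure theorem we may write $S=R[[t_1,\dots,t_c]]$ with $\q=(t_1,\dots,t_c)$.

Now $\widetilde I=IS+\q$, so $S/\widetilde I^{\,k}=\bigoplus_{0\le i<k}(R/I^{k-i})[t]_i$, where $[t]_i$ denotes forms of degree $i$ in the $t$'s. The element $\widetilde w-w\in\q$ is nilpotent in this ring. Therefore the elements killed by a power of $\widetilde w$ are those killed by a power of $w$, and
$$M_k:=S/\widetilde I_k=\bigoplus_{i\ge0}(R/I_{k-i})[t]_i .$$
The part of degree zero gives the first assertion.

The module $\Tor^S_j(R,M_k)$ is the $j$-th homology of the Koszul complex $K(t;M_k)=M_k\otimes\bigwedge^\bullet R^c$. Its differential $\partial$ raises the degree in $t$ by one, so it suffices to treat a homogeneous cycle
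$$z\in(R/I_{k+1-i})[t]_i\otimes\textstyle\bigwedge^jR^c$$
of $K(t;M_{k+1})$. Its image $\bar z$ in $K(t;M_k)$ is obtained by reducing the coefficients modulo $I_{k-i}$.

The part of degree $i+1$ of $M_{k+1}$ also has coefficients in $R/I_{k-i}$. So the equation $\partial z=0$ says that $\bar z$ is a cycle in the Koszul complex of the polynomial ring $(R/I_{k-i})[t]$. That complex is exact in degree $j\ge1$. Hence $\bar z=\partial y$ for some
$$y\in(R/I_{k-i})[t]_{i-1}\otimes\textstyle\bigwedge^{j+1}R^c,$$
where $y=0$ if $i=0$. Lifting the coefficients of $y$ to $R/I_{k-i+1}$ gives an element of $K(t;M_k)$ whose boundary is $\bar z$.
\end{proof}

\begin{thm}\label{hartogs}
Assume that $S$ contains a field. Let $B$ be a Cohen--Macaulay $R$-module, $I\subseteq R$ an ideal, and $w\in R$ a nonzerodivisor on $R/I$. If $x\in B$ satisfies $wx\in I^{c+1}B$, then
$$\z_\Sigma(I)\,x\subseteq IB .$$
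In particular, $x\in IB$ if $I$ satisfies \textup{(D)}.
\end{thm}

\begin{proof}
Since $w$ is a nonzerodivisor on $R/I$, we have $S/\widetilde I_1=R/I$. Put $C(0)=S$ and
$$C(j)=B\otimes^{\mathbf L}_SS/\widetilde I_{c+2-j}\qquad(1\le j\le c+1).$$
Let $C(0)\to C(1)$ correspond to the class of $x$ in $H_0(C(1))=B/\widetilde I_{c+1}B$, and let the other maps be the natural ones. We check the hypothesis of Lemma \ref{ghost} for $T=\Sigma$. The complexes $C(j)$ with $j\ge1$ are exact at primes not containing $\q$, so we only need to consider $\p\in\Spec R\setminus\Sigma$. There $B_\p$ is flat over $R_\p$ by Lemma \ref{flat}.

The element $w$ is a nonzerodivisor on $R/I_{c+1}$, and hence on $B_\p/I_{c+1}B_\p$. It follows that $x\in I_{c+1}B_\p$, which equals $\widetilde I_{c+1}B_\p$ by Lemma \ref{tor}. This is the hypothesis for $j=0$.

For $j\ge1$, flatness gives isomorphisms
$$\Tor^S_j(B,S/\widetilde I_k)_\p\cong B_\p\otimes_{R_\p}\Tor^S_j(R,S/\widetilde I_k)_\p$$
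compatible with change of $k$, so the hypothesis follows from Lemma \ref{tor}.

Finally, $1\in H_0(C(0))$ maps to the class of $x$ in $B/IB$, and Lemma \ref{ghost} completes the proof.
\end{proof}

\begin{eg}\label{segre}
The exponent $c+1$ in Theorem \ref{hartogs} is optimal for every $c\ge1$. Over a field $K$ of characteristic $p$, let
$$R=K[ay_0,\dots,ay_c,by_0,\dots,by_c],\qquad I=(ay_0,\dots,ay_c).$$
This is the cone over $\PP^1\times\PP^c$, an isolated singularity of codimension $c$. The quotient $R/I$ is a polynomial ring in $c+1$ variables, so (D) holds.

Put $\mu=(y_0\cdots y_c)^{c/(c+1)}$. Both $x=a^c\mu$ and $b^c\mu$ lie in $R^+$, and
$$(by_0)^cx=(ay_0)^c\,b^c\mu\in I^cR^+.$$
On the other hand, the polynomial ring $A=K[a,b,y_0^{1/(c+1)},\dots,y_c^{1/(c+1)}]$ is a splinter and $x\notin(y_0,\dots,y_c)A$. Thus $x\notin IR^+$.
\end{eg}

When $B$ is an algebra, there is a variant that does not require a field.

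\begin{prop}\label{nilp}
Let $B$ be a Cohen--Macaulay $R$-algebra, $I\subseteq R$ an ideal, and $y\in B$. Assume that $\depth\,(R/I)_\p>c$ for every prime $\p$ with $y\notin IB_\p$. Then $y^{c+1}\in IB$.
\end{prop}

\begin{proof}
The primes in question form the closed set $T=V((IB:_Ry))$, and $\z_T(I)=R$. Multiplication by $y$ on $B$ induces an endomorphism of $C=B\otimes^{\mathbf L}_SR/I$. The homology modules of $C$ are modules over $B/IB$, so this endomorphism vanishes on them outside $T$. Apply Lemma \ref{ghost} with every $C(j)$ equal to $C$ and every map equal to $y$. The class of $1$ is sent to the class of $y^{c+1}$, which is therefore zero.
\end{proof}

\section{Subadditivity formula without the Jacobian ideal}
We first treat test ideals. Theorem \ref{hartogs} takes the place of the Lipman--Sathaye argument in \cite[Lemma 2.6]{Ta}.

\begin{thm}\label{subtau}
Let $S$ be F-finite of characteristic $p>0$, and let $I\subseteq R$ satisfy \textup{(D)}. Let $\a,\b$ be nonzero ideals of $R$ and let $s,t>0$. If $\tau(\a^s)\subseteq I^{(c+1)}$, then
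$$\tau(\a^s\b^t)\subseteq I\,\tau(\b^t).$$
\end{thm}

\begin{proof}
Fix $q$ and $g\in\a^{\lceil sq\rceil}$. Let $P$ be an associated prime of $I$. Since $(R/I)_P$ has depth zero, (D) forces $R_P$ to be regular. By Proposition \ref{test} (1),
$$g\in\tau(\a^s)^{[q]}R_P\subseteq(I^{c+1})^{[q]}R_P.$$
By prime avoidance, there is a nonzerodivisor $w$ on $R/I$ with $w^qg\in(I^{c+1})^{[q]}$. Taking $q$-th roots gives $wg^{1/q}\in I^{c+1}R^+$.

Theorems \ref{bcm} (1) and \ref{hartogs} yield $g^{1/q}\in IR^+$, so $g\in I^{[q]}R^+\cap R$. If $d$ is as in Proposition \ref{test} (3), we obtain $d\,\a^{\lceil sq\rceil}\subseteq I^{[q]}$ for all $q$. Now apply Proposition \ref{test} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsub}]
A sufficiently small increase of $s$ and $t$ changes none of the multiplier ideals involved, so we may assume that they are rational. Choose a nonzerodivisor $w$ on $R/I$ with $w\J(\a^s)\subseteq I^{c+1}$, and reduce as in Set up \ref{reduction}. Then $I_\kappa$ satisfies (D) and $\tau(\a_\kappa^s)\subseteq I_\kappa^{(c+1)}$. Theorem \ref{subtau} gives $\J(\a^s\b^t)_\kappa\subseteq I_\kappa\,\J(\b^t)_\kappa$ for general $\kappa$, which proves the first assertion.

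For the second, put $I=\J(\a^s)$; we may assume $I\ne R$. By (D), the associated primes of $I$ lie in the smooth locus. Applying \cite{DEL} there gives $\J(\a^{(c+1)s})\subseteq I^{(c+1)}$, so the first assertion applies.
\end{proof}

\begin{eg}
Let $R=\C[x,y,z,v]/(xy-zv)$, $I=\a=(x,z)$ and $\b=(x,v)$, and let $\m=(x,y,z,v)$. Here $c=1$ and $I$ satisfies (D). Since $\a$ and $\b$ are primes of height one, $\J(\a)\subseteq I$ and $\J(\b)\subseteq\b$. But $\a\b=x\m$ and $\J(\m)=R$, so
$$\J(\a\b)=(x)\not\subseteq I\cdot\J(\b).$$
Thus $I^{(c+1)}$ cannot be replaced by $I^{(c)}$ in Theorem \ref{mainsub}.
\end{eg}

\section{Growth of symbolic powers and its application}
In this section $I$ is a nonzero proper ideal, and $h$ is the maximum of the analytic spreads of $IR_P$ over its associated primes $P$. At these primes we use the Brian\c con--Skoda theorem for plus closure, an idea that goes back to Hochster and Huneke (see the discussion before \cite[Lemma 2.4]{HH3}).

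\begin{lem}\label{root}
Let $k\ge h$ and $n\ge1$ be integers, and let $u\in R$.
\begin{enumerate}
\item Suppose that $u\in I^{(kn)}$ and that the associated primes of $I$ have infinite residue fields. Then there are ideals $\b_1,\dots,\b_r\subseteq I$, each generated by $h$ elements, and elements $w_1,\dots,w_r\in R$ such that $w_iu\in\overline{\b_i^{kn}}$ for all $i$ and $(w_1,\dots,w_r)$ contains a nonzerodivisor $w$ on $R/I$.
\item Suppose that such $\b_i$, $w_i$ and $w$ are given, and that $R$ and $B$ are as in Theorem \ref{bcm}. If $x\in R^+$ and $x^n=u$, then $wx\in I^{k-h+1}B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P_1,\dots,P_r$ be the associated primes. Choose $\b_i\subseteq I$ with $h$ generators such that $\b_iR_{P_i}$ is a reduction of $IR_{P_i}$. Then $u\in\overline{\b_i^{kn}}R_{P_i}$, which provides $w_i\notin P_i$. Prime avoidance provides $w$.

(2) Since $(w_ix)^n$ is integral over $\b_i^{kn}$, the element $w_ix$ is integral over $\b_i^kR^+$. Theorem \ref{bcm} (2) gives $w_ix\in I^{k-h+1}B$ for every $i$.
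\end{proof}

In positive characteristic we obtain a formula for every ideal. Its correction term measures the depth of $R/I$ rather than the singularities of $R$.

\begin{thm}\label{symbp}
Let $S$ have characteristic $p>0$. Then, for all $n\ge1$,
$$\z_\Sigma(I)^n\,I^{((h+c)n)}\subseteq I^nR^+\cap R .$$
In particular, if $I$ satisfies \textup{(D)}, then $I^{((h+c)n)}$ lies in the plus closure of $I^n$, and hence in its tight closure.
\end{thm}

\begin{proof}
The inclusion can be checked at each maximal ideal $\m\supseteq I$. We have $(R^+)_\m=(R_\m)^+$, $I^{(k)}R_\m\subseteq(IR_\m)^{(k)}$ and $\z_\Sigma(I)R_\m\subseteq\z_\Sigma(IR_\m)$, and $h$ does not increase under localization. So we may assume that $(R,\m)$ is local.

If $\m$ is associated to $I$, then symbolic and ordinary powers agree and there is nothing to prove. Otherwise no associated prime is maximal, so all of them have infinite residue fields.

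Let $u\in I^{((h+c)n)}$ and choose $x\in R^+$ with $x^n=u$. Lemma \ref{root} with $k=h+c$ gives a nonzerodivisor $w$ on $R/I$ with $wx\in I^{c+1}R^+$. By Theorem \ref{hartogs}, $\z_\Sigma(I)\,x\subseteq IR^+$. Taking $n$-th powers of these ideals completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsymb}]
Let $u\in I^{((h+c)n)}$. In characteristic $p$, Theorem \ref{symbp} gives $u\in I^nR^+$. Hence $Ju\subseteq I^n$ by Proposition \ref{test} (3), and $u\in I^n$ if $R$ is a splinter.

In characteristic zero, choose $\b_i$, $w_i$ and $w$ as in Lemma \ref{root} (1) with $k=h+c$. Reduce these data, together with the equations of integral dependence, as in Set up \ref{reduction}. For general $\kappa$, the ideal $I_\kappa$ satisfies (D) and $w_\kappa$ is a nonzerodivisor modulo $I_\kappa$. The proof of Lemma \ref{root} (2) uses only the reduced data, so $w_\kappa u_\kappa^{1/n}\in I_\kappa^{c+1}R_\kappa^+$. Theorem \ref{hartogs} then gives $u_\kappa\in I_\kappa^nR_\kappa^+$. Thus $J_\kappa u_\kappa\subseteq I_\kappa^n$, and $u_\kappa\in I_\kappa^n$ if $R$ is log terminal. The same inclusions follow in $R$.

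Finally, in either characteristic, apply what has been proved to $u^l\in I^{((h+c)nl)}$. We get $Ju^l\subseteq(I^n)^l$ for all $l\ge1$. Since $J\ne0$, this implies $u\in\overline{I^n}$.
\end{proof}

At the cost of a larger constant, Proposition \ref{nilp} covers mixed characteristic. It also allows the bound on the depth to vary from point to point. We write $\ecodim A$ for the embedding dimension of a local ring $A$ minus its dimension. If $A$ is a quotient of a regular local ring, it is the quotient of one by an ideal of height $\ecodim A$.

\begin{thm}\label{mixed}
Let $(R,\m)$ be a complete local domain of residue characteristic $p>0$, and let $c=\ecodim R$. Assume that
$$\depth\,(R/I)_\p>\ecodim R_\p\qquad\text{for all }\p\in\Sigma\cap V(I).$$
Put $N=c+1$ if $I$ satisfies \textup{(D)}, and $N=(c+1)!$ otherwise. Then $I^{(Nhn)}\subseteq\overline{I^n}$ for all $n\ge1$. If $R$ is a splinter, then $I^{(Nhn)}\subseteq I^n$.
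\end{thm}

\begin{proof}
As before, we may assume that $\m$ is not associated to $I$. Let $B$ be as in Theorem \ref{bcm}, let $u\in I^{(Nhn)}$, and choose $x\in R^+$ with $x^{Nn}=u$. Lemma \ref{root} with $k=h$ gives $wx\in IB$ for a nonzerodivisor $w$ on $R/I$. By the flatness in Lemma \ref{flat}, $x\in IB_\p$ for every $\p\notin\Sigma$.

We claim that $x^N\in IB$. Under (D), this is Proposition \ref{nilp}. In general, we show by induction on $i$ that
$$x^{(i+1)!}\in IB_\p\quad\text{whenever }\ecodim R_\p\le i.$$
The case $i=0$ has just been proved. Let $\ecodim R_\p=i\ge1$ and put $y=x^{i!}$. If $\p'\subseteq\p$ and $y\notin IB_{\p'}$, then $\p'\supseteq I$, and $\ecodim R_{\p'}\ge i$ by induction. Hence $\depth\,(R/I)_{\p'}>i$. Since $R_\p$ has codimension $i$ in a regular local ring, Proposition \ref{nilp} gives $y^{i+1}\in IB_\p$. The case $i=c$, $\p=\m$ is the claim.

It follows that $u\in I^nB$. Since $B/p^lB=R^+/p^lR^+$, we have $u\in(I^n,p^l)R^+\cap R$ for all $l$. Therefore $u\in\bigcap_l\overline{I^n+\m^l}=\overline{I^n}$, by \cite[Corollary 6.8.5]{SH}. If $R$ is a splinter, then $u\in\bigcap_l(I^n+\m^l)=I^n$.
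\end{proof}

We now apply Theorem \ref{mainsymb} to cones. For $V=\PP^N$, the next statement is the classical bound of Skoda and Waldschmidt (cf.\ \cite[Section 10.1]{La}). On other varieties, the usual proof by Nadel vanishing adds a term coming from $K_V$, which for hypersurfaces grows with the degree.

\begin{cor}\label{proj}
Let $V\subseteq\PP^N$ be a smooth variety of codimension $c$ over an algebraically closed field $K$. Let $Z\subsetneq V$ be a reduced closed subscheme whose homogeneous coordinate ring has depth greater than $c$; for instance, $Z$ may be arithmetically Cohen--Macaulay of dimension at least $c$. Let $e$ be the largest codimension in $\PP^N$ of a component of $Z$.

Suppose that $G$ is a form of degree $k$ such that $G|_V$ vanishes to order at least $m\ge1$ along every component of $Z$. Then, for each point $v\in V$ with $G(v)\ne0$, there is a hypersurface of degree at most $ek/m$ that contains $Z$ but not $v$.
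\end{cor}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $V$ and let $I$ be the ideal of $Z$. The cone is smooth away from its vertex, so $I$ satisfies (D), and $h+c=e$. Hence $G^e\in I^{(em)}\subseteq\overline{I^m}$.

Restrict to the line over $v$ by the graded map $R\to K[t]$. We find that $t^{ek}\in I^mK[t]$. So $IK[t]=(t^\delta)$ with $\delta m\le ek$, which means that some form of degree $\delta$ in $I$ does not vanish at $v$.
\end{proof}

We end with examples, all over $\C$, that delimit Theorem \ref{mainsymb}.

\begin{eg}\label{depthc}
\emph{Depth $c$ is not enough.} Fix $c\ge1$ and an integer $M\ge1$. Let $\Lambda\subset\PP^{3c}$ be a linear subspace of dimension $c-1$, and let $V$ be the intersection of $c$ general hypersurfaces of degree $d\ge2$ containing $\Lambda$. A general map $\O_\Lambda(-d)^c\to\O_\Lambda(-1)^{2c+1}$ drops rank in codimension $c+2$, hence nowhere. Together with Bertini's theorem, this shows that $V$ is smooth of dimension $2c$.

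The cokernel $E$ of that map is the conormal bundle of $\Lambda$ in $V$. It has rank $c+1$, and $E(1)$ is globally generated with determinant $\O_\Lambda(cd-c)$. Hence $E^\vee(cd-c-1)\cong\bigwedge^c(E(1))$ is globally generated, and $E$ is a subsheaf of $\O_\Lambda(cd)^{c+1}$. For $1\le k\le m$, the number of conditions for a section of $\O_V(k)$ to vanish to order $m$ along $\Lambda$ is therefore at most
$$\sum_{j<m}h^0\bigl(\Lambda,(\Sym^jE)(k)\bigr)\le m\cdot m^c\cdot(2mcd)^{c-1}=m^{2c}(2cd)^{c-1}.$$
On the other hand, $h^0(V,\O_V(k))\sim d^ck^{2c}/(2c)!$. Take $m=2Mk$ and $d>(2c)!\,(2M)^{2c}(2c)^{c-1}$. For $k\gg0$, some nonzero section then vanishes to order $m$ along $\Lambda$.

Let $R$ be the homogeneous coordinate ring of $V$ and let $P$ be the ideal of $\Lambda$. With $n=2k$, we have found a nonzero element of degree $k<n$ in $P^{(Mn)}$. Thus
$$P^{(Mn)}\not\subseteq\overline{P^n}.$$
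Here $R$ is an isolated complete intersection singularity of codimension $c$, the prime $P$ has height $c+1$, and $R/P$ is regular of dimension $c$. The integer $M$ was arbitrary.
\end{eg}

\begin{eg}\label{dimension}
\emph{Depth cannot be replaced by dimension.} Let $\ell,\ell'\subset\PP^3$ be skew lines. The lines joining them are the fibers of a smooth map $\PP^3\setminus(\ell\cup\ell')\to\ell\times\ell'$. Two general curves of bidegree $(r,r)$ in $\ell\times\ell'$ meet transversally in $2r^2$ points, no two on a common ruling. Let $Z$ be the union of the corresponding $2r^2$ disjoint lines. The equations of the two curves are forms of degree $2r$ on $\PP^3$, and they generate the ideal sheaf of $Z$ away from $\ell\cup\ell'$.

Fix $v\in\ell\setminus Z$, and let $V$ be a general surface of large degree containing $Z\cup\{v\}$. Then $V$ is smooth and contains neither $\ell$ nor $\ell'$. If $H$ is the hyperplane class, the system $|2rH-Z|$ on $V$ has finite base locus, so it is semiample by Zariski's theorem \cite[Remark 2.1.32]{La}.

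Let $I$ be the ideal of $Z$ in the homogeneous coordinate ring $R$ of $V$. For some $m$, there is then a form $G\in I^{(m)}$ of degree $2rm$ with $G(v)\ne0$. However, every form of degree less than $2r^2$ that vanishes on $Z$ vanishes on $\ell$, and hence at $v$. If $I^{(Mn)}\subseteq\overline{I^n}$ for all $n$, the proof of Corollary \ref{proj} gives $2r^2\le2rM$, that is, $M\ge r$. Here $h=c=1$ and $\dim R/I=2>c$, while $r$ is arbitrary.
\end{eg}

\begin{eg}\label{cubic}
\emph{The constant $h+c$ cannot be replaced by $h$.} Let $V\subset\PP^3$ be a smooth cubic surface, viewed as the blow-up of $\PP^2$ with exceptional curves $E_1,\dots,E_6$. The pull-back $Z$ of a general line is a twisted cubic. Its ideal $P$ in the cone over $V$ satisfies (D), with $h=c=1$. Since $H\sim3Z-\sum E_i$, the class
$$5H-3Z\sim\sum_{i=1}^6\Bigl(2Z-\sum_{j\ne i}E_j\Bigr)$$
is a sum of six lines. So $P^{(3)}$ contains a nonzero quintic, whereas $\overline{P^3}$ starts in degree six. Thus $h+c=2$ is the least integer that works for $P$.
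\end{eg}

\begin{rem}
The exponent in Theorem \ref{hartogs} is optimal for every $c$, but we do not know whether $h+c$ is the optimal integer in Theorem \ref{mainsymb} for all pairs $(h,c)$. Nor do we know whether the constant $(c+1)h$ in Theorem \ref{mixed} can be lowered to $h+c$ in mixed characteristic. The only step that uses a coefficient field is Lemma \ref{tor}.
\end{rem}

\end{document}
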